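\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\B}{{\mathbf B}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[Radial growth of harmonic functions]
{Radial growth of harmonic functions: a short proof of the
Eikrem--Malinnikova theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a harmonic function in the unit ball of $\R^m$ with a doubling
radial majorant $v$. Eikrem and Malinnikova found sharp Hausdorff measure
estimates for the set of radii on which $u$ grows or decays at the rate $v$.
We give a short proof of their theorem. The estimates follow from Green's
formula, and their sharpness from the maximum principle.
\end{abstract}

\maketitle

\section{Introduction}
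A harmonic function in the unit disk can tend to infinity on almost every
radius. This goes back to N.~N.~Lusin and I.~I.~Privalov, see \cite{P}, and
J.-P.~Kahane and Y.~Katznelson \cite{KK} showed that no unbounded radial
majorant, however slow, rules it out. This article concerns the much smaller
set of radii on which the function keeps pace with its majorant.

Let $\B$ and $S$ be the unit ball and the unit sphere in $\R^m$, $m\ge2$, and
let $v:[0,1)\to(0,\infty)$ be continuous, increasing and unbounded. A harmonic
function $u$ in $\B$ belongs to $\Phi_v^m$ if $u(x)\le Kv(|x|)$ for some
$K>0$, and to $\Psi_v^m$ if $|u(x)|\le Kv(|x|)$. We assume throughout the
doubling condition
\begin{equation}\label{eq:double}
v(1-t/2)\le Dv(1-t),\qquad 0<t\le1.
\end{equation}
The sets of extremal growth and decay of $u$ are
\[
E^+(u)=\Bigl\{y\in S:\liminf_{r\to1-}\frac{u(ry)}{v(r)}>0\Bigr\},\qquad
E^-(u)=E^+(-u).
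\]

The logarithmic majorant in the disk comes from the work of B.~Korenblum
\cite{K}. In that case the size of $E^\pm(u)$ was determined by A.~Borichev,
Yu.~Lyubarskii, E.~Malinnikova and P.~Thomas \cite{BLMT}; for related laws of
the iterated logarithm see \cite{LM,EMM}. The general result is due to
K.~S.~Eikrem and E.~Malinnikova \cite{EM}. Below, a \emph{gauge} is a
continuous increasing function $\lambda$ on $[0,\infty)$ with $\lambda(0)=0$,
and $\HH_\lambda$ is its Hausdorff measure.

\begin{theorem}[Eikrem, Malinnikova]\label{th:main}
Suppose that \eqref{eq:double} holds.

\noindent{\rm(a)} Let $\lambda$ be a gauge such that, for every $\alpha>0$,
\[
\lambda(t)=o\bigl(t^{m-1}v(1-t)^\alpha\bigr)\qquad(t\to0).
\]
Then $\HH_\lambda(E^+(u))=\HH_\lambda(E^-(u))=0$ for all $u\in\Phi_v^m$.

\noindent{\rm(b)} Given $\beta>0$, one can find $u\in\Psi_v^m$ and a gauge
$\lambda_\beta$ such that $\lambda_\beta(t)=O(t^{m-1}v(1-t)^\beta)$ as $t\to0$
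and $\HH_{\lambda_\beta}(E^+(u))>0$.
\end{theorem}

Our aim is a short and self-contained proof of this theorem. The only earlier
proof known to us is that of \cite{EM}. There, part (a) rests on the
quantitative form of B.~E.~J.~Dahlberg's theorem \cite{D} on harmonic measure
in Lipschitz domains; in the disk, \cite{BLMT} uses Lavrentiev's theorem. We
use no harmonic measure. Instead we apply Green's formula, with the Green
function \emph{of the ball}, to a small power of a positive harmonic function.
The unwanted boundary term then has a small factor and can be absorbed
(Lemma~\ref{l:green}). Part (b) is proved in \cite{EM} with estimates of higher
order differences of the Poisson kernel, a theorem on Cantor sets and a lemma
on Hausdorff measures of products. We replace the first of these by two
explicit barriers (Lemma~\ref{l:blocks}), and the other two by a count of
binary digits.

Several ideas are borrowed. The passage from radii to cones, the covering
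argument and the use of a lacunary series come from \cite{BLMT,EM}; see also
\cite{E} on gap series. From \cite{EM} we also take the choice of frequencies,
and the idea of solving a Dirichlet problem with data that oscillate in one
angle, so that symmetry gives the sign of the solution. Green's formula on
unions of cones is a classical tool in the study of the area integral
\cite{C,St}, and small powers of positive solutions are familiar from
J.~Moser's work \cite{Mo}.

The next section contains the preliminary estimates, including the one that
replaces Dahlberg's theorem. In Section~\ref{s:main} we prove part (a), and
then build the example for part (b).

\section{Preliminaries}

\subsection{The majorant and a gradient estimate}
We write $\sigma$ for the surface measure and $d$ for the geodesic distance on
$S$. Multiplying $v$ by a constant does not affect the theorem, so we take
$v(0)=1$; thus $v\ge1$. With $p=\log_2D>0$, iteration of \eqref{eq:double}
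gives
\begin{equation}\label{eq:power}
v(1-\tau)\le D\,(t/\tau)^p\,v(1-t),\qquad 0<\tau\le t\le1.
\end{equation}

Recall that a non-negative harmonic function $w$ in the ball of radius $\delta$
about $x$ satisfies $|\nabla w(x)|\le mw(x)/\delta$. If $u\in\Phi_v^m$ and
$x\in\B$ is fixed, then by \eqref{eq:double} this applies to
$w=KDv(|x|)-u$ with $\delta=(1-|x|)/2$. Hence
\begin{equation}\label{eq:grad}
(1-|x|)\,|\nabla u(x)|\le 2m\bigl(KDv(|x|)+|u(x)|\bigr).
\end{equation}
This inequality is the same for $u$ and $-u$, which will let us treat $E^+(u)$
and $E^-(u)$ together.

\subsection{Green's formula in Lipschitz domains}
Let $\rho:S\to(0,1)$ be such that $\log\rho$ is $L$-Lipschitz with respect to
$d$, and let
\[
\Omega_\rho=\{ry:\ y\in S,\ 0\le r<\rho(y)\}.
\]
This is a Lipschitz domain with closure in $\B$, so the divergence theorem
holds in it, see \cite[Section 4.3]{EG}. We parametrize its boundary by
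$y\mapsto\rho(y)y$. The outer unit normal times the area element is then
\begin{equation}\label{eq:normal}
\rho(y)^{m-1}\eta(y)\,d\sigma(y),\qquad \eta(y)=y-\nabla_S\log\rho(y),
\end{equation}
where $\nabla_S$ is the gradient on $S$. Note that $y\cdot\eta(y)=1$ and
$|\eta(y)|\le1+L$ almost everywhere.

\begin{lemma}\label{l:green}
Let $U$ be harmonic in $\B$ and positive on $\overline{\Omega}_\rho$. Suppose
that $(1-|x|)|\nabla U|\le MU$ on $\partial\Omega_\rho$, where $M\ge1$. Then
\[
\int_SU(\rho(y)y)^\alpha\,d\sigma(y)\le2\sigma(S)\,U(0)^\alpha,
\qquad\text{where }\ \alpha=\frac1{2M(1+L)}.
\]
\end{lemma}

\begin{proof}
The function $f=U^\alpha$ is smooth near $\overline{\Omega}_\rho$, and
$\Delta f=\alpha(\alpha-1)U^{\alpha-2}|\nabla U|^2\le0$. Let
$G(x)=\int_{|x|}^1\tau^{1-m}\,d\tau$, so that
\[
\nabla G=-\frac{x}{|x|^m},\qquad -\Delta G=\sigma(S)\delta_0,\qquad
0\le|x|^{m-1}G\le1-|x|.
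\]
Green's formula and \eqref{eq:normal} give, with the boundary terms evaluated
at $\rho(y)y$,
\begin{align*}
\sigma(S)f(0)
&=\int_S(G\nabla f-f\nabla G)\cdot\eta\;\rho^{m-1}\,d\sigma
  -\int_{\Omega_\rho}G\,\Delta f\,dx\\
&\ge\int_S\bigl(f-(1+L)(1-\rho)|\nabla f|\bigr)\,d\sigma .
\end{align*}
Since $(1-\rho)|\nabla f|\le\alpha Mf$, the last integrand is at least $f/2$.
\end{proof}

\subsection{Hausdorff measures}\label{ss:haus}
For a gauge $\lambda$ and a set $Y\subset\R^m$,
\[
\HH_\lambda(Y)=\lim_{\delta\to0}\ \inf\Bigl\{\sum_i\lambda(\diam X_i):\
Y\subset\bigcup_iX_i,\ \diam X_i\le\delta\Bigr\}.
\]
Suppose that $Y$ carries a non-zero Borel measure $\mu$ such that
$\mu(X)\le C\lambda(t)$ for all $t\in(0,1]$ and all closed sets $X$ with
$\diam X\le t$. Summing over a cover, we get
$\HH_\lambda(Y)\ge\mu(Y)/C>0$. This is the mass distribution principle. We
will apply it to the following standard measure.

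\begin{lemma}\label{l:digits}
Let $J$ be a set of positive integers, and let $T_J$ be the set of all sums
$\theta=\sum_{i\ge1,\ i\notin J}\xi_i2^{-i}$ with $\xi_i\in\{0,1\}$. There is a
probability measure $\nu$ on $T_J$ such that
\[
\nu(I)\le3\cdot2^{-k}\,2^{\#(J\cap[1,k])}
\]
for every integer $k\ge0$ and every interval $I$ of length at most $2^{-k}$.
\end{lemma}

\begin{proof}
Let $\nu$ be the distribution of $\theta$ when the $\xi_i$ are independent fair
coin tosses. The sum of the terms with $i\le k$ is a multiple of $2^{-k}$ lying
in $[\theta-2^{-k},\theta]$, so it has at most three possible values when
$\theta\in I$. Each value determines $k-\#(J\cap[1,k])$ of the tosses.
\end{proof}

\section{Sets of extremal growth and decay}\label{s:main}

\subsection{From radii to cones}
We first observe that a gradient bound spreads growth from a radius to a cone
around it.

\begin{lemma}\label{l:cone}
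Let $U\in C^1(\B)$ and $M\ge1$ satisfy
\begin{equation}\label{eq:M}
(1-|x|)\,|\nabla U(x)|\le M\max\{v(|x|),|U(x)|\},\qquad x\in\B.
\end{equation}
Let $y,\zeta\in S$ and $0\le r<1$. If $U(r\zeta)\ge2v(r)$ and
$2Mr\,d(y,\zeta)\le1-r$, then $U(ry)\ge v(r)$.
\end{lemma}

\begin{proof}
Join $r\zeta$ to $ry$ by an arc on $rS$ of length at most $(1-r)/(2M)$. If
$U(ry)<v(r)$, there is a strictly shorter subarc along which $U$ passes from
$2v(r)$ to $v(r)$ and stays between these values. On it
$|\nabla U|\le2Mv(r)/(1-r)$, so $U$ changes by less than $v(r)$, a
contradiction.
\end{proof}

\subsection{Upper estimates of Hausdorff measures}
We now combine Lemmas \ref{l:green} and \ref{l:cone}.

\begin{proof}[Proof of Theorem \ref{th:main} (a)]
Consider the functions $U=n(n\pm u)$, $n=1,2,\dots$, and for each of them the
compact set
\[
F=\{\zeta\in S:\ U(r\zeta)\ge2v(r)\ \text{ for all } 0\le r<1\}.
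\]
These countably many sets cover $E^+(u)\cup E^-(u)$. Indeed, if
$\pm u(r\zeta)\ge cv(r)$ for $r\ge r_0$, where $c>0$, then the inequality
defining $F$ holds for $r\ge r_0$ once $n\ge2/c$, and on $[0,r_0]$ for all
large $n$. So we fix $U$ with $F\ne\emptyset$ and show that
$\HH_\lambda(F)=0$. Since $n|u|\le|U|+n^2$ and $v\ge1$, inequality
\eqref{eq:grad} gives \eqref{eq:M} for some $M\ge1$.

For $0<t<1$ put
\[
\rho(y)=\frac1{1+\max\{t,\ 2M\,d(y,F)\}}.
\]
Then $\log\rho$ is $2M$-Lipschitz, and $r\le\rho(y)$ implies
$2Mr\,d(y,F)\le1-r$. By Lemma~\ref{l:cone} we have $U(x)\ge v(|x|)$ on
$\overline\Omega_\rho$, so \eqref{eq:M} becomes $(1-|x|)|\nabla U|\le MU$
there. Thus Lemma~\ref{l:green} applies with $\alpha=1/(2M(1+2M))$. Where
$d(y,F)\le t/(2M)$ we have $\rho(y)>1-t$, and hence $U(\rho(y)y)\ge v(1-t)$.
It follows that
\begin{equation}\label{eq:nbhd}
\sigma\{y\in S:\ d(y,F)\le t/(2M)\}
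\le2\sigma(S)\,U(0)^\alpha\,v(1-t)^{-\alpha}.
\end{equation}

Take a maximal subset of $F$ with mutual distances at least $t/2$, and let
$N_t$ be the number of its points. The open caps of radius $t/(4M)$ about these
points are disjoint and lie in the set in \eqref{eq:nbhd}. Therefore
$N_t\le Ct^{1-m}v(1-t)^{-\alpha}$, with $C$ and $\alpha$ independent of $t$.
The caps of radius $t/2$ about the same points cover $F$, so
\[
\HH_\lambda(F)\le\liminf_{t\to0}N_t\lambda(t)
\le C\lim_{t\to0}\frac{\lambda(t)}{t^{m-1}v(1-t)^\alpha}=0.\qedhere
\]
\end{proof}

\subsection{Auxiliary functions}
For part (b) we need substitutes in $\B$ for the planar harmonic functions
$r^n\cos n\phi$. We use cylindrical coordinates
\[
x=(s\cos\phi,\ s\sin\phi,\ z),\qquad s\ge0,\quad z\in\R^{m-2};
\]
when $m=2$ the variable $z$ is absent. For an integer $n\ge1$, let $h_n$ solve
the Dirichlet problem in $\B$ with the continuous boundary values
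$s\cos n\phi$.

\begin{lemma}\label{l:blocks}
For $x\in\B$ we have
\begin{enumerate}
\item[(a)] $|h_n(x)|\le|x|^{n/m}$;
\item[(b)] $h_n(x)\ge(s-\frac12)\,|x|^{2n}\cos n\phi$ if $s>\frac12$ and
$\cos n\phi>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\cos n\phi_0=0$, the reflection $\phi\mapsto2\phi_0-\phi$ changes the sign
of $s\cos n\phi$, and hence of $h_n$. So $h_n$ vanishes wherever $s\cos n\phi$
does, and it suffices to work in $V=\{x\in\B:\ s\cos n\phi>0\}$. The maximum
principle gives $h_n\ge0$ in $V$. The functions $W_k=|x|^k\cos n\phi$ are
positive in $V$ and satisfy there
\begin{equation}\label{eq:W}
\Delta W_k=\Bigl(\frac{k(k+m-2)}{|x|^2}-\frac{n^2}{s^2}\Bigr)W_k .
\end{equation}

Take $k=n/m$. Since $k(k+m-2)\le n^2$ and $s\le|x|$, the function $W_k$ is
superharmonic in $V$. At a point of $\partial V$ either $h_n=0$, or else
$|x|=1$, $s>0$ and $W_k=\cos n\phi\ge h_n$. In both cases the lower limit of
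$W_k-h_n$ at that point is non-negative. Hence $h_n\le W_k$ in $V$, which
proves (a).

Now let $V'=V\cap\{s>\frac12\}$ and $w=(s-\frac12)W_{2n}$. In $V'$ we have
$\Delta W_{2n}\ge0$ by \eqref{eq:W}, and $\partial_sW_{2n}\ge0$, so
\[
\Delta w=(s-\tfrac12)\Delta W_{2n}+2\,\partial_sW_{2n}+W_{2n}/s\ge0 .
\]
On $\partial V'\cap\B$ we have $w=0\le h_n$, and on $\partial V'\cap S$ we have
$w\le s\cos n\phi=h_n$. Hence $w\le h_n$ in $V'$, which is (b).
\end{proof}

\subsection{Construction of a function with a large set of extremal growth}
We sum the functions $h_n$ along frequencies at which $v$ grows geometrically.
Constants denoted by $C$ depend only on $m$, $D$ and $\beta$.

\begin{proof}[Proof of Theorem \ref{th:main} (b)]
Since $v\ge1$, decreasing $\beta$ strengthens the assertion, so we assume
$\beta p\le1/2$. Put $v=1$ on $(-\infty,0)$ and
\[
\lambda_\beta(t)=\int_0^t\tau^{m-2}v(1-\tau)^\beta\,d\tau .
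\]
The monotonicity of $v$ and \eqref{eq:power} give
\begin{equation}\label{eq:gauge}
\frac1{m-1}\le\frac{\lambda_\beta(t)}{t^{m-1}v(1-t)^\beta}\le2D^\beta,
\qquad 0<t\le1,
\end{equation}
so $\lambda_\beta$ is a gauge of the required size.

Let $A=8^{1/\beta}$. For $j\ge0$ let $b_j$ be the least integer $b\ge0$ with
$v(1-2^{-b})\ge A^j$, and let $n_j=2^{b_j}$. Then $1=n_0\le n_1\le\dots$,
$n_j\to\infty$, and by \eqref{eq:double}
\begin{equation}\label{eq:nj}
A^j\le v(1-1/n_j)\le DA^j .
\end{equation}
We define
\[
u=\sum_{j=0}^\infty A^jh_{n_j}.
\]

First we check that $u\in\Psi_v^m$. Let $|x|\le r=1-t<1$. If $A^j>v(r)$, then
$1/n_j<t$ by \eqref{eq:nj}, and so $A^j\le D(n_jt)^pv(r)$ by \eqref{eq:power}.
For such $j$, Lemma~\ref{l:blocks} (a) gives
\[
|h_{n_j}(x)|\le e^{-n_jt/m}\le C(n_jt)^{-2p}\le CA^{-2j}v(r)^2 .
\]
For the other $j$ we use $|h_{n_j}|\le1$. Thus
\[
\sum_jA^j|h_{n_j}(x)|\le\sum_{A^j\le v(r)}A^j+Cv(r)^2\sum_{A^j>v(r)}A^{-j}
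\le Cv(r).
\]
The series therefore converges uniformly on compact sets, and $u\in\Psi_v^m$.

Next we find a subset of $E^+(u)$. Let
$J=\bigcup_{j\ge0}\{b_j+1,b_j+2,b_j+3\}$ and, with $T_J$ as in
Lemma~\ref{l:digits},
\[
Y=\bigl\{(s\cos2\pi\theta,\ s\sin2\pi\theta,\ z):\
\theta\in T_J,\ |z|\le\tfrac12,\ s=\sqrt{1-|z|^2}\bigr\}\subset S.
\]
For $\theta\in T_J$ and every $j$ we have $n_j\theta\in\Z+[0,\frac18]$, so
$\cos2\pi n_j\theta>\frac12$. Let $y\in Y$ and $\frac78\le r<1$. Then
$rs>\frac34$, and Lemma~\ref{l:blocks} (b) gives
$h_{n_j}(ry)\ge r^{2n_j}/8$ for all $j$. Keep only the term of $u$ with the
largest $j$ such that $n_j(1-r)\le1$. For this $j$ we have
$r^{2n_j}\ge r^{2/(1-r)}\ge\frac1{16}$, while
$v(r)\le v(1-1/n_{j+1})\le DA^{j+1}$. Hence
\[
u(ry)\ge\frac{A^j}{128}\ge\frac{v(r)}{128AD},
\]
and $Y\subset E^+(u)$.

It remains to show that $\HH_{\lambda_\beta}(Y)>0$. Let $\mu$ be the measure
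$d\nu(\theta)\,dz$ on $Y$, with $\nu$ from Lemma~\ref{l:digits} (simply
$d\nu(\theta)$ if $m=2$). Let $X$ be a closed set with $\diam X\le t$, where
$0<t\le1$. Since $T_J\subset[0,\frac18]$, any two points of $Y$ satisfy
\[
|y-y'|\ge2\sqrt{ss'}\,\sin(\pi|\theta-\theta'|)\ge|\theta-\theta'|.
\]
So on $X\cap Y$ the coordinate $\theta$ stays in an interval of length $t$, and
$z$ stays in a ball of radius $t$. Choose $k\ge0$ with
$2^{-k-1}<t\le2^{-k}$, and let $j$ be the largest index with $b_j\le k$. Then
$\#(J\cap[1,k])\le3(j+1)$, and $8^j=A^{j\beta}\le v(1-t)^\beta$ by
\eqref{eq:nj}. Lemma~\ref{l:digits} and \eqref{eq:gauge} now give
\[
\mu(X)\le Ct^{m-2}\,2^{-k}\,8^{j+1}\le Ct^{m-1}v(1-t)^\beta
\le C\lambda_\beta(t).
\]
By the mass distribution principle of Section~\ref{ss:haus},
$\HH_{\lambda_\beta}(E^+(u))\ge\HH_{\lambda_\beta}(Y)>0$.
\end{proof}

\end{document}
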